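\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\la}{\mathsf a}
\newcommand{\lr}{\mathsf r}
\newcommand{\blk}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}

\begin{document}

\begin{center}
{\Large\bf A Determinant Formula and a Core-Quotient\\[1mm]
Decomposition for $(s,t)$-Core Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For coprime $s$ and $t$, Armstrong, Hanusa and Jones predicted that the $(s,t)$-cores and the self-conjugate $(s,t)$-cores have the same average size $m=(s+t+1)(s-1)(t-1)/24$. The two averages were computed by Johnson and by Chen, Huang and Wang. We show that both are the lowest terms of an identity about all partitions. The generating functions of partitions with $s$-core $\sigma$ and $t$-core $\tau$, where $\sigma$ and $\tau$ run over the $(s,t)$-cores, form a square matrix. We prove that on either eigenspace of conjugation its determinant is $q^m/(q^{st};q^{st})_\infty^{s+t-1}$ raised to the dimension of that eigenspace. We also attach an $(s,t)$-core and a quotient to every partition. This extends one of Ramanujan's forty identities to all coprime $s,t$, and gives the average size of the $(s,t)$-core of a large random partition.
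\end{abstract}

\noindent{\bf Keywords:} $(s,t)$-core partition, self-conjugate partition, theta series, cylindric partition

\noindent{\bf AMS Classification:} 05A17, 05E10, 11F27, 11P84

\section{Introduction}

The purpose of this paper is to show that the $(s,t)$-cores govern the joint distribution of the $s$-core and the $t$-core of an arbitrary partition. Our main result is a determinant formula which explains why all $(s,t)$-cores and the self-conjugate ones have the same average size.

The $r$-core of a partition is what remains when rim hooks of length $r$ are removed for as long as possible. Throughout, $s,t\geq2$ are coprime, and $\C$ denotes the set of $(s,t)$-cores, that is, of partitions equal to their own $s$-core and to their own $t$-core. We write $|\lambda|$ for the size and $\lambda'$ for the conjugate of $\lambda$, and $(a;q)_\infty=\prod_{k\geq0}(1-aq^k)$. Anderson \cite{And} found that
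\begin{equation}\label{cat}
|\C|=\frac1{s+t}\binom{s+t}{s},
\end{equation}
and Ford, Mai and Sze \cite{FMS} counted the self-conjugate members of $\C$. The following theorem was conjectured by Armstrong, Hanusa and Jones \cite{AHJ}. The self-conjugate case is due to Chen, Huang and Wang \cite{CHW}, and the other case to Johnson \cite{Joh}.

\begin{thm}\label{avg}
The $(s,t)$-cores have average size
\[
m=\frac{(s+t+1)(s-1)(t-1)}{24},
\]
and so do the self-conjugate $(s,t)$-cores.
\end{thm}

Wang \cite{Wan} gave another proof, and Thiel and Williams \cite{TW} extended the formula to simply-laced root systems. In \cite{CHW,Joh,Wan} each average is obtained by a calculation of its own, and the two answers turn out to agree.

For a prime $r$, two irreducible characters of a symmetric group lie in the same $r$-block exactly when their partitions have the same $r$-core. So the partitions with a given $s$-core and a given $t$-core describe the intersection of two blocks. Fayers \cite{Fay} determined the smallest such partitions. We consider all of them, and put
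\[
M_{\sigma,\tau}(q)=\sum_{\lambda}q^{|\lambda|},
\]
summed over the partitions $\lambda$ with $s$-core $\sigma$ and $t$-core $\tau$. Since $M_{\sigma',\tau'}=M_{\sigma,\tau}$, the matrix $M(q)=(M_{\sigma,\tau}(q))_{\sigma,\tau\in\C}$ preserves the two spaces
\[
V^{\pm}=\{x\in\mathbb C^{\C}\colon x_{\kappa'}=\pm x_\kappa\text{ for all }\kappa\in\C\}.
\]

\begin{thm}\label{det}
For $V=V^+$ and for $V=V^-$, and hence also for $V=\mathbb C^{\C}$, we have
\begin{equation}\label{main}
\det\big(M(q)|_V\big)=\left(\frac{q^{m}}{(q^{st};q^{st})_\infty^{\,s+t-1}}\right)^{\dim V}.
\end{equation}
\end{thm}

For instance, when $(s,t)=(3,4)$ the space $V^-$ is a line, and \eqref{main} reads
\[
M_{(2),(2)}(q)-M_{(2),(1,1)}(q)=\frac{q^2}{(q^{12};q^{12})_\infty^6}.
\]
The coefficient of $q^{14}$ is $18-12=6$.

The proof of Theorem \ref{det} does not use Theorem \ref{avg}, and both halves of Theorem \ref{avg} follow by comparing lowest powers of $q$. The determinant is essentially a power of the Dedekind eta function. The two averages agree because conjugation commutes with the action of the modular group.

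Our second result is a core-quotient decomposition for two moduli. Removing $s$-hooks and $t$-hooks freely does not lead to a well-defined core. For $(s,t)=(2,3)$, the partition $(3)$ can be reduced both to $\emptyset$ and to $(1)$. So a rule for choosing the hooks is needed.

The elements of $\beta(\lambda)=\{\lambda_i-i\colon i\geq1\}$ are called beads. Removing an $r$-hook moves a bead from a position $x$ to an empty position $x-r$. We say that $x\in\Z$ has $r$-letter $\lr$ if $x$ is a bead and $x-r$ is not, and $r$-letter $\la$ if $x-r$ is a bead and $x$ is not. Each residue class modulo $t$ has an \emph{$s$-word}, formed by its $s$-letters in decreasing order of position. Each residue class modulo $s$ has a \emph{$t$-word}, formed by its $t$-letters in increasing order of position. In such a word, cancel adjacent pairs $\la\lr$ until a word $\lr^a\la^b$ is left. If $a>0$, the hook marked by the last remaining $\lr$ is called \emph{good}.

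A \emph{cylindric partition} \cite{GK} of profile $\kappa\in\C$ is a sequence $E=(E_1\supseteq E_2\supseteq\cdots)$ of subsets of $\Z$, each bounded above and closed under subtracting $s$ and $t$, with $E_k=\beta(\kappa)$ for large $k$. Its size is $|E|=\sum_k|E_k\setminus\beta(\kappa)|$. The $E_k$ are the level sets of a cylindric partition in the usual sense, once $(a,b)\in\Z^2$ is labelled by $as+bt$. We call $E$ \emph{$r$-tight} if there is no $k$ with $E_k\supseteq E_{k+1}+r$.

\begin{thm}\label{dec}
Remove good $s$-hooks and good $t$-hooks from a partition $\lambda$ until none is left. The result does not depend on the choices made, and its $s$-core and $t$-core are one and the same $(s,t)$-core $\kappa(\lambda)$.

Moreover, there is a bijection $\lambda\mapsto(\kappa,\nu,A,B)$, with $\kappa=\kappa(\lambda)$, from all partitions to the quadruples in which $\kappa\in\C$, $\nu$ is a partition, $A$ is an $s$-tight cylindric partition of profile $\kappa$, and $B$ is a $t$-tight cylindric partition of profile $\kappa'$. It satisfies
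\begin{equation}\label{size}
|\lambda|=|\kappa|+st|\nu|+t|A|+s|B|.
\end{equation}
The $s$-core of $\lambda$ depends only on $(\kappa,A)$, and its $t$-core only on $(\kappa,B)$.
\end{thm}

If $\lambda$ is an $s$-core, then $\kappa(\lambda)$ is its $t$-core, in agreement with the theorem of Olsson \cite{Ols} that the $t$-core of an $s$-core is an $s$-core. In general $\kappa(\lambda)$ depends on the order of the pair $(s,t)$.

Put $n=s+t$. For $\kappa\in\C$ and $j\in\Z/n\Z$, let $x_j$ be the largest bead of $\kappa$ congruent to $jt$ modulo $n$. Then $x_{j+1}-x_j$ is $t$ or $-s$. Let $S(\kappa)$ be the set of the $s$ indices $j$ for which it is $t$. This set records the lattice path of $\kappa$. By Anderson's bijection, every $s$-subset of $\Z/n\Z$ is in exactly one way a translate of some $S(\kappa)$. Let $c_k$ be the number of $j\in S(\kappa)$ with $j+k\notin S(\kappa)$, and set
\[
F_\kappa(q)=\frac1{(q^n;q^n)_\infty}\prod_{k=1}^{n-1}\frac1{(q^k;q^n)_\infty^{c_k}}.
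\]

\begin{cor}\label{cor}
For every $\kappa\in\C$,
\begin{equation}\label{fib}
\sum_{\kappa(\lambda)=\kappa}q^{|\lambda|}=q^{|\kappa|}\,(q^{st};q^{st})_\infty\,F_\kappa(q^s)F_\kappa(q^t).
\end{equation}
If $\lambda$ is chosen with probability proportional to $q^{|\lambda|}$, then as $q\to1^-$ the average size of $\kappa(\lambda)$ tends to
\begin{equation}\label{lim}
\sum_{k=1}^{n-1}\frac{\min(k,n-k,s,t)}{8\sin^2(\pi k/n)}-\frac{n^2-1}{24}.
\end{equation}
\end{cor}

Summing \eqref{fib} over $\kappa$ gives
\begin{equation}\label{ram}
\sum_{\kappa\in\C}q^{|\kappa|}F_\kappa(q^s)F_\kappa(q^t)=\frac1{(q;q)_\infty(q^{st};q^{st})_\infty}.
\end{equation}
For $(s,t)=(2,3)$ this is one of Ramanujan's forty identities \cite{Ber} for the Rogers--Ramanujan functions $G$ and $H$, namely
\[
G(q^2)G(q^3)+qH(q^2)H(q^3)=\frac{(q^3;q^6)_\infty}{(q;q^2)_\infty}.
\]

Both theorems are related to the level-rank duality of Frenkel \cite{Fre}. The closest earlier result to Theorem \ref{det} that we know is the evaluation by Kac and Peterson \cite{KP} of the determinant of string functions as an eta product. The combinatorics behind Theorem \ref{dec} is known for multipartitions. After a relabelling, removals of good hooks are the crystal operators of \cite{JMMO} on the two sides of Uglov's duality \cite{Ugl}. Gerber \cite{Ger1,Ger2} proved that these operators commute and that their sources are cylindric, and tight cylindric partitions are due to Tingley \cite{Tin}. What Theorem \ref{dec} adds is the interpretation by hooks of a single partition, in which the $(s,t)$-cores and their sizes appear. We prove it directly, so that no representation theory is needed.

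\section{Proof of the determinant formula}

In this section we write the entries of $M(q)$ as theta series, and show that the determinant is a modular form without zeros.

We first recall some facts from Garvan, Kim and Stanton \cite{GKS}. Fix $r\geq2$. For $0\leq i<r$, let $c^{(r)}_i(\lambda)$ be the number of nonnegative beads congruent to $i$ modulo $r$, minus the number of negative empty positions congruent to $i$. The vector $c^{(r)}(\lambda)$ depends only on the $r$-core of $\lambda$, and it gives a bijection from $r$-cores to integer vectors with sum zero. Put
\[
v_i^{(r)}(\lambda)=c_i^{(r)}(\lambda)+\frac{2i-r+1}{2r}.
\]
Conjugation reverses this vector and changes its sign. An $r$-core $\mu$ has size $\frac r2\sum_i(c^{(r)}_i)^2+\sum_i i\,c_i^{(r)}$, that is,
\begin{equation}\label{gks}
|\mu|=\frac r2\,\|v^{(r)}(\mu)\|^2-\frac{r^2-1}{24}.
\end{equation}
The partitions with $r$-core $\mu$ have generating function $q^{|\mu|}/(q^r;q^r)_\infty^r$.

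We regard vectors indexed by $0\leq k<st$ as $s\times t$ matrices, with the index $k$ in row $k\bmod s$ and column $k\bmod t$. Then $c^{(st)}$ has row sums $c^{(s)}$ and column sums $c^{(t)}$. A direct summation shows that $v^{(st)}$ has row sums $v^{(s)}$ and column sums $v^{(t)}$.

Let $p$ be the orthogonal projection onto the real matrices whose row and column sums all vanish. If $Y$ has row sums $a$, column sums $b$ and total sum zero, then
\begin{equation}\label{pyth}
\|Y\|^2=\|pY\|^2+\frac{\|a\|^2}t+\frac{\|b\|^2}s.
\end{equation}
The integer matrices with vanishing row and column sums form an even lattice $\Lambda$ of rank $\rho=(s-1)(t-1)$. It is a primitive sublattice of the unimodular lattice $\Z^{s\times t}$, so its dual is $\Lambda^*=p(\Z^{s\times t})$. Writing $\mathbf1$ for a vector of ones, we set
\[
D_1=(\Z/t\Z)^s/\langle\mathbf1\rangle,\qquad D_2=(\Z/s\Z)^t/\langle\mathbf1\rangle .
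\]

\begin{lem}\label{disc}
Sending $pY$, for an integer matrix $Y$, to the classes of the row sums and the column sums of $Y$ defines an isomorphism $\Lambda^*/\Lambda\cong D_1\times D_2$. The group $\mathfrak S_s$ has $|\C|$ orbits on $D_1$, and $\mathfrak S_t$ has $|\C|$ orbits on $D_2$.
\end{lem}

\begin{proof}
Row and column sums identify $\Z^{s\times t}/\Lambda$ with the group of pairs $(a,b)\in\Z^s\times\Z^t$ such that $\sum a_i=\sum b_j$. The integer matrices killed by $p$ are generated by the matrices consisting of a single row of ones or a single column of ones. So $\Lambda^*/\Lambda$ is the quotient of this group of pairs by the subgroup $K$ generated by all $(te_i,\mathbf1)$ and $(\mathbf1,se_j)$.

The map from pairs to $D_1\times D_2$ kills $K$. It is onto, since $\sum a_i-\sum b_j$ can be changed by $s$ or by $t$ without changing the classes of $a$ and $b$. A pair in its kernel is congruent modulo $K$ to some $(k\mathbf1,l\mathbf1)$ with $sk=tl$. This is a multiple of $(t\mathbf1,s\mathbf1)$, which lies in $K$. This proves the isomorphism.

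The orbits on $D_1$ are the $s$-element multisets on $\Z/t\Z$ up to translation. Translation acts freely because $\gcd(s,t)=1$. Hence there are $\frac1t\binom{s+t-1}{s}$ orbits, which is the number \eqref{cat}. The count for $D_2$ is the same.
\end{proof}

For $z$ in the upper half-plane and $(\gamma,\delta)\in D_1\times D_2$, let
\[
\theta_{\gamma,\delta}(z)=\sum_w e^{\pi i\|w\|^2z},
\]
where $w$ runs over the corresponding coset of $\Lambda$. Permuting rows and columns shows that it depends only on the orbits of $\gamma$ and $\delta$. In the rest of this section $q^x$ means $e^{2\pi ixz/(st)}$, and we put
\[
L=\frac{(s^2-1)(t^2-1)}{24},\qquad \Delta=\operatorname{diag}(q^{|\kappa|})_{\kappa\in\C}.
\]
A partition with $s$-core $\sigma\in\C$ is larger than $\sigma$ unless it equals $\sigma$, and in that case its $t$-core is $\sigma$ as well. Therefore
\begin{equation}\label{low}
M(q)=\Delta\,(I+O(q)).
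\end{equation}

\begin{lem}\label{theta}
There are bijections $\sigma\mapsto\gamma(\sigma)$ and $\tau\mapsto\delta(\tau)$ from $\C$ to the orbits on $D_1$ and on $D_2$, both carrying conjugation to negation, such that the matrix $\Theta(z)=(\theta_{\gamma(\sigma),\delta(\tau)}(z))_{\sigma,\tau\in\C}$ satisfies
\begin{equation}\label{MT}
M(q)=\frac{q^{-L}}{(q^{st};q^{st})_\infty^{st}}\;\Delta\,\Theta(z)\,\Delta .
\end{equation}
\end{lem}

\begin{proof}
A partition has the same $s$-core and $t$-core as its $st$-core. Let $\mu$ be an $st$-core with $s$-core $\sigma$ and $t$-core $\tau$, and let $w=p\,v^{(st)}(\mu)$. Applying \eqref{gks} for $r=s$, $t$ and $st$, together with \eqref{pyth}, we get
\begin{equation}\label{mu}
|\mu|=|\sigma|+|\tau|-L+\frac{st}2\|w\|^2.
\end{equation}

By the Chinese remainder theorem, $k/(st)$ is congruent modulo $1$ to a function of $k\bmod s$ plus a function of $k\bmod t$. Hence there is an integer matrix $Y_0$, independent of $\mu$, with $w=p(c^{(st)}(\mu)+Y_0)$. For fixed $\sigma$ and $\tau$, the matrix $c^{(st)}(\mu)$ runs through all integer matrices with row sums $c^{(s)}(\sigma)$ and column sums $c^{(t)}(\tau)$. So $w$ runs exactly once through a coset of $\Lambda$ in $\Lambda^*$. The component of this coset in $D_1$ depends only on $\sigma$, and its component in $D_2$ only on $\tau$. Let $\gamma(\sigma)$ and $\delta(\tau)$ be their orbits. Then \eqref{MT} follows from \eqref{mu}.

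Conjugating $\mu$ reverses the rows and the columns of $w$ and changes its sign. Thus $\gamma(\sigma')=-\gamma(\sigma)$ and $\delta(\tau')=-\delta(\tau)$. Finally, by \eqref{low} and \eqref{MT}, the matrix $\Theta(z)$ is nonsingular when $q$ is small. So it has no repeated row or column, and both maps are injective. They are bijective by Lemma \ref{disc}.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{inv}
The matrix $\Theta(z)$ is invertible for every $z$ in the upper half-plane.
\end{lem}

\begin{proof}
Fix $z$, and let $\vartheta(y)=\sum_{k\in\Z}e^{\pi ik^2z+2\pi iky}$. Consider the entire functions $f$ with $f(y+1)=f(y)$ and $f(y+z)=e^{-\pi isz-2\pi isy}f(y)$. Comparing Fourier coefficients shows that they are exactly the series
\[
f(y)=\sum_{b\in\Z}u_b\,e^{\pi ib^2z/s+2\pi iby},
\]
where $u_b$ depends only on $b$ modulo $s$ and is otherwise arbitrary. For $x\in\mathbb C^s$ with $\sum x_i=0$, the product $f_x(y)=\prod_{i}\vartheta(x_i+y)$ is such a function. Denote its coefficients by $u_b(x)$. Conversely, every nonzero $f$ is a scalar multiple of some $f_x$, by Abel's theorem applied to the elliptic function $f/\vartheta^s$. Hence a homogeneous polynomial in $u_0,\ldots,u_{s-1}$ that vanishes at all the points $u(x)$ is zero.

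Let $b\in\Z^t$ have sum zero. We extract the coefficient of $e^{2\pi i\,b\cdot y}$ from
\[
\prod_{j}f_x(y_j)=\prod_{i,j}\vartheta(x_i+y_j).
\]
On the right this coefficient is a sum over the integer matrices with column sums $b$. Grouping them by their row sums $a$ and using \eqref{pyth}, we obtain
\begin{equation}\label{mono}
\prod_{j}u_{b_j}(x)=\sum_{a\in\Z^s,\ \sum a_i=0}\theta_{[a],[b]}(z)\,e^{\pi i\|a\|^2z/t+2\pi i\,a\cdot x}.
\end{equation}

Since $\gcd(s,t)=1$, every orbit on $D_2$ has a representative $b$ with sum zero. Different orbits give different monomials $\prod_ju_{b_j}$, all of degree $t$. By \eqref{mono} and Lemma \ref{theta}, a linear relation among the columns of $\Theta(z)$ gives the same relation among these monomials at every point $u(x)$. So the relation is trivial.
\end{proof}

By \eqref{MT}, the matrix $\Theta(z)$ preserves $V^+$ and $V^-$. Let $V$ be one of these spaces, let $d=\dim V$, and define
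\[
\Phi(z)=\frac{\det(\Theta(z)|_V)}{\eta(z)^{\rho d}},\qquad\text{where }\ \eta(z)=q^{st/24}(q^{st};q^{st})_\infty
\]
is the Dedekind eta function.

\begin{lem}\label{mod}
The function $|\Phi|$ is invariant under $SL_2(\Z)$.
\end{lem}

\begin{proof}
For $\omega\in\Lambda^*/\Lambda$ we have $\theta_\omega(z+1)=e^{\pi i\|\omega\|^2}\theta_\omega(z)$, and Poisson summation gives
\[
\theta_\omega(-1/z)=\frac{(z/i)^{\rho/2}}{|\Lambda^*/\Lambda|^{1/2}}\sum_{\omega'\in\Lambda^*/\Lambda}e^{-2\pi i\langle\omega,\omega'\rangle}\theta_{\omega'}(z).
\]
The groups $D_1$ and $D_2$ have coprime orders, so they are orthogonal modulo $\Z$. Apart from the factor $(z/i)^{\rho/2}$, each of these two transformations is therefore the tensor product of a unitary operator on functions on $D_1$ and a unitary operator on functions on $D_2$. These operators commute with negation, and with $\mathfrak S_s$ and $\mathfrak S_t$ respectively.

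Restrict them to the functions that are constant on orbits, and identify such functions with vectors in $\mathbb C^{\C}$ by Lemma \ref{theta}. We find that
\[
\Theta(z+1)=T_1\,\Theta(z)\,T_2^{\mathsf T},\qquad
\Theta(-1/z)=(z/i)^{\rho/2}\,S_1\,\Theta(z)\,S_2^{\mathsf T},
\]
where $T_1,T_2,S_1,S_2$ commute with conjugation and have all their eigenvalues on the unit circle. Their transposes have the same two properties, as the matrix of conjugation is symmetric. So each of these matrices preserves $V$ and has a determinant of modulus one on $V$. The lemma now follows from $|\eta(z+1)|=|\eta(z)|$ and $|\eta(-1/z)|=|z|^{1/2}|\eta(z)|$.
\end{proof}

We can now evaluate the determinant.

\begin{proof}[Proof of Theorem \ref{det}]
Let $\Sigma(V)$ be the trace on $V$ of the matrix $\operatorname{diag}(|\kappa|)_{\kappa\in\C}$, so that $\det(\Delta|_V)=q^{\Sigma(V)}$. By \eqref{low} and \eqref{MT},
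\[
\Phi(z)=q^{\varepsilon}(1+O(q)),\qquad \varepsilon=dL-\Sigma(V)-\frac{st\rho d}{24}=dm-\Sigma(V).
\]
By Lemma \ref{inv}, the function $\log|\Phi|$ is harmonic on the upper half-plane. By Lemma \ref{mod}, it takes all its values on the standard fundamental domain. As $\operatorname{Im}z\to\infty$, it tends uniformly to $-\infty$, $0$ or $+\infty$, according to the sign of $\varepsilon$. In each case it attains a maximum or a minimum, and so it is constant. Hence $\varepsilon=0$ and $\Phi=1$. In other words,
\[
\Sigma(V)=dm,\qquad \det(\Theta(z)|_V)=\eta(z)^{\rho d}.
\]
Substituting into \eqref{MT} and using $st-\rho=s+t-1$, we get \eqref{main}.
\end{proof}

The total size of all $(s,t)$-cores is $\Sigma(V^+)+\Sigma(V^-)$, and their number is $\dim V^++\dim V^-$. For the self-conjugate $(s,t)$-cores, the same holds with minus signs. So both parts of Theorem \ref{avg} follow from $\Sigma(V)=m\dim V$.

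\section{Proof of the core-quotient decomposition}

In this section we prove Theorem \ref{dec} and Corollary \ref{cor}.

Removing the good hook of a word changes its reduced form $\lr^a\la^b$ into $\lr^{a-1}\la^{b+1}$. The inverse operation adds the hook marked by the first remaining $\la$. We call these operations, for a specified $s$-word, \emph{$s$-moves}, and we define $t$-moves likewise. Every move is an injective, partially defined map on partitions. A partition is \emph{$s$-reduced} if it has no good $s$-hook, and \emph{$t$-reduced} if it has no good $t$-hook.

Since $\beta(\lambda')=\Z\setminus(-1-\beta(\lambda))$, the $r$-letter of $x$ in $\lambda$ is the $r$-letter of $r-1-x$ in $\lambda'$. So conjugating and interchanging $s$ with $t$ exchanges the two kinds of moves. We refer to this as symmetry.

The first lemma is proved as for finite binary matrices in van Leeuwen \cite{vL}.

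\begin{lem}\label{comm}
An $s$-move does not change the reduced form of any $t$-word, and a $t$-move does not change the reduced form of any $s$-word. An $s$-move and a $t$-move that are both defined at $\lambda$ commute at $\lambda$.
\end{lem}

\begin{proof}
Suppose that the removal of a good $s$-hook moves a bead from $x$ to $x-s$. For $z\in\Z$, write the occupation numbers of the positions $z-s$, $z$ in a top row, and those of $z-s-t$, $z-t$ in a bottom row. The rows of this block, from top to bottom, are consecutive places of an $s$-word. Its columns, from left to right, are consecutive places of a $t$-word.

The move affects only the $t$-letters in the blocks with $z=x$ and $z=x+t$, and these lie in different $t$-words. The $\lr$ of a good hook is not directly followed by $\lr$, nor directly preceded by $\la$. This leaves six cases, listed with their effect on the $t$-word:
\[
\begin{array}{llcll}
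\blk{0\,1}{0\,0}\to\blk{1\,0}{0\,0}&\cdot\,\lr\to\lr\,\cdot&\qquad&
\blk{1\,1}{0\,1}\to\blk{1\,1}{1\,0}&\lr\,\cdot\to\cdot\,\lr\\[2mm]
\blk{0\,1}{1\,1}\to\blk{1\,0}{1\,1}&\la\,\cdot\to\cdot\,\la&&
\blk{0\,0}{0\,1}\to\blk{0\,0}{1\,0}&\cdot\,\la\to\la\,\cdot\\[2mm]
\blk{0\,1}{1\,0}\to\blk{1\,0}{1\,0}&\la\lr\to\cdot\,\cdot&&
\blk{0\,1}{0\,1}\to\blk{0\,1}{1\,0}&\cdot\,\cdot\to\la\lr.
\end{array}
\]
In each case a letter slides by one place, or a cancelling pair appears or disappears. Together with symmetry, this proves the first assertion.

Now take a good $s$-hook and a good $t$-hook. If neither removal slides the letter marking the other, then the two removals move the same beads in either order. Otherwise, by the table and its symmetric version, both removals take place in a block $\blk{0\,1}{0\,0}$, or both in a block $\blk{1\,1}{0\,1}$. Either order then produces $\blk{0\,0}{1\,0}$ in the first case, and $\blk{1\,0}{1\,1}$ in the second. So removals commute. If one or both of the moves are additions, we perform the additions first, as the first assertion allows, and apply the case of two removals to the resulting partition.
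\end{proof}

We next describe the $s$-reduced partitions. Let $N(x)$ be the number of beads $y\geq x$ with $y\equiv x\pmod t$. A bead $x$ with $N(x)=k$ is called a $k$-th bead. For $k\geq1$, put
\[
U_k=\{x\colon N(x)\geq k\},\qquad E_k=U_k+(k-1)t.
\]
If $b_1>b_2>\cdots$ are the beads in a residue class modulo $t$, then $b_k+(k-1)t$ is the largest element of $E_k$ in that class. Hence the partitions $\lambda$ with $t$-core $\kappa$ correspond bijectively to the sequences $E_1\supseteq E_2\supseteq\cdots$ of sets that are bounded above, closed under subtracting $t$, and eventually equal to $\beta(\kappa)$. Moreover,
\[
|\lambda|=|\kappa|+t\sum_k|E_k\setminus\beta(\kappa)|.
\]

\begin{lem}\label{red}
The $s$-reduced partitions $P$ correspond bijectively to the triples $(\kappa,\nu,A)$, where $\kappa\in\C$, $\nu$ is a partition, and $A$ is an $s$-tight cylindric partition of profile $\kappa$. Here $\kappa$ is the $t$-core of $P$, and
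\[
|P|=|\kappa|+st|\nu|+t|A|.
\]
The $s$-core of $P$ depends only on $(\kappa,A)$, and it equals $\kappa$ when $|A|=0$.
\end{lem}

\begin{proof}
In the initial segment of an $s$-word ending at position $x$, the number of letters $\lr$ minus the number of letters $\la$ is $N(x)-N(x-s)$. So $P$ is $s$-reduced exactly when $N(x)\leq N(x-s)$ for all $x$, that is, when every $E_k$ is closed under subtracting $s$. This says that $\kappa\in\C$ and that $E$ is a cylindric partition of profile $\kappa$.

Let $d_k\geq0$ be the largest integer with $E_k\supseteq E_{k+1}+d_ks$. It is zero for large $k$. Put
\[
\nu_k=d_k+d_{k+1}+\cdots,\qquad A_k=E_k-s\nu_k.
\]
Then $A$ is an $s$-tight cylindric partition of profile $\kappa$, every pair $(\nu,A)$ arises from exactly one $E$, and $|E|=s|\nu|+|A|$.

Passing from $E$ to $A$ translates the set of $k$-th beads by $-s\nu_k$. This moves finitely many beads by multiples of $s$, so it preserves the $s$-core. When $|A|=0$, the partition obtained is $\kappa$.
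\end{proof}

By Lemma \ref{comm}, $t$-moves preserve the set of $s$-reduced partitions. The following lemma corresponds to results of Tingley \cite{Tin}.

\begin{lem}\label{nu}
Removing a good $t$-hook from an $s$-reduced partition changes neither $\kappa$ nor $\nu$. An $s$-reduced partition is $t$-reduced if and only if $|A|=0$.
\end{lem}

\begin{proof}
The $t$-core $\kappa$ is clearly unchanged. For $j\in\Z/s\Z$, let $h_k(j)$ be the largest element of $U_k$ in the class $j$, and let
\[
g_k(j)=\frac{h_k(j)-h_{k+1}(j-t)-t}{s}.
\]
These are nonnegative integers, since $U_{k+1}+t\subseteq U_k$. We have $d_k=\min_jg_k(j)$, and $|A|=0$ exactly when every function $g_k$ is constant.

Fix a class $j$, and let $x$ lie in it. Then $x$ is a $k$-th bead exactly when $h_k(j+t)-t<x\leq h_k(j)$, and $x-t$ is a $k$-th bead exactly when $h_k(j)<x\leq h_k(j-t)+t$. Consider the positions of class $j$ with $h_{k+1}(j)<x\leq h_k(j)$. Among them, $x$ is a bead at all but the first $g_k(j+t)$ positions, and $x-t$ is a bead at all but the last $g_k(j)$ positions. So these positions contribute to the $t$-word a factor
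\[
w_k=\la^{a_k}\lr^{b_k},\qquad b_k-a_k=g_k(j)-g_k(j+t),
\]
and if $b_k>0$, then the last $\lr$ of $w_k$ is at $h_k(j)$. The whole $t$-word is $\cdots w_3w_2w_1$ followed by some letters $\la$.

A good hook is thus marked by the last $\lr$ of some $w_k$. This letter is not cancelled, so $b_k>a_k$. If $k>1$, every $\lr$ of $w_{k-1}$ is cancelled, necessarily by an $\la$ of $w_{k-1}$, so $b_{k-1}\leq a_{k-1}$. Hence
\[
g_k(j)>g_k(j+t),\qquad g_{k-1}(j)\leq g_{k-1}(j+t),
\]
the second inequality being omitted for $k=1$. The removal deletes $h_k(j)$ from $U_k$. It lowers $g_k(j)$ by one, raises $g_{k-1}(j+t)$ by one, and changes no other value. As $j\neq j+t$, the two inequalities show that both minima are preserved. So $\nu$ is unchanged.

If every $g_k$ is constant, then every $w_k$ cancels completely, and there is no good $t$-hook. Otherwise, take the largest $k$ for which $g_k$ is not constant. Since $t$ generates $\Z/s\Z$, there is a class $j$ with $g_k(j)>g_k(j+t)$. In its $t$-word the factors before $w_k$ cancel completely, and some $\lr$ of $w_k$ remains.
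\end{proof}

We now combine the three lemmas.

\begin{proof}[Proof of Theorem \ref{dec}]
By Lemmas \ref{red} and \ref{nu}, the partitions that are both $s$-reduced and $t$-reduced are the partitions $Z(\kappa,\nu)$ whose triple has $|A|=0$. Such a partition has size $|\kappa|+st|\nu|$, and $\kappa$ is both its $s$-core and its $t$-core. Every maximal sequence of $t$-removals from the $s$-reduced partition $(\kappa,\nu,A)$ ends at $Z(\kappa,\nu)$. By symmetry, all maximal sequences of $s$-removals from a $t$-reduced partition have the same end.

Let $\lambda$ be arbitrary. Let $u$ and $u'$ be maximal sequences of $s$-removals from $\lambda$, and let $v$ be a maximal sequence of $t$-removals from $\lambda$. By Lemma \ref{comm}, $u$ and $u'$ are also maximal sequences from the $t$-reduced partition $v\lambda$. Hence
\[
vu\lambda=uv\lambda=u'v\lambda=vu'\lambda,
\]
and so $u\lambda=u'\lambda$. Thus $P=u\lambda$ is well defined, and by symmetry so is $Q=v\lambda$. By Lemma \ref{comm}, a mixed sequence of removals can be reordered so that the $s$-removals come first. Therefore every maximal mixed sequence ends at the same partition $Z=vP=uQ$. This proves the first assertion.

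We claim that $\lambda\mapsto(P,Q)$ is a bijection onto the pairs in which $P$ is $s$-reduced, $Q$ is $t$-reduced, and both reduce to the same $Z$. Given such a pair, choose $v$ and $u$ with $vP=Z=uQ$. By Lemma \ref{comm}, the partition $\lambda=u^{-1}v^{-1}Z$ is defined, and $u\lambda=P$, $v\lambda=Q$. Conversely, for any preimage $\lambda$ of $(P,Q)$, the same lemma shows that $v\lambda$ is defined and $t$-reduced. So $v\lambda=Q$, which determines $\lambda$. This proves the claim. Counting the hooks in $u$ gives $|\lambda|-|P|=|Q|-|Z|$.

Fix $Z=Z(\kappa,\nu)$. The possible $P$ correspond to the $s$-tight cylindric partitions $A$ of profile $\kappa$, with $|P|=|Z|+t|A|$. The $s$-core of $Z'$ is $\kappa'$. So, by symmetry, the possible $Q$ correspond to the $t$-tight cylindric partitions $B$ of profile $\kappa'$, with $|Q|=|Z|+s|B|$. This gives the bijection and \eqref{size}. Finally, $\lambda$ has the $s$-core of $P$ and the $t$-core of $Q$, so the last assertion follows from Lemma \ref{red} and symmetry.
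\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By a theorem of Borodin \cite[Proposition 5.1]{Bor}, the cylindric partitions of profile $\kappa$ have generating function $F_\kappa(q)$. By the proof of Lemma \ref{red}, the $r$-tight ones have generating function $(q^r;q^r)_\infty F_\kappa(q)$ for $r=s,t$. Conjugation reflects $S(\kappa)$, and $c_k=c_{n-k}$, so $F_{\kappa'}=F_\kappa$. Now \eqref{fib} follows from \eqref{size}.

Let $\zeta=e^{2\pi i/n}$ and $S=S(\kappa)$. The $q$-gamma function tends to the gamma function as $q\to1^-$. By the reflection formula, $(q^k;q^n)_\infty(q^{n-k};q^n)_\infty$ is therefore asymptotic to $\sin(\pi k/n)$ times a factor independent of $k$. Since $c_k=c_{n-k}$ and $\sum_kc_k=st$, the limiting probability of $\kappa$ is proportional to
\[
\prod_{i\in S,\ j\notin S}|\zeta^i-\zeta^j|^{-1}=n^{-s}\prod_{\substack{i,j\in S\\ i\neq j}}|\zeta^i-\zeta^j|=|\psi_J(S)|^2.
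\]
Here $J=\{0,1,\ldots,s-1\}$, and $\psi_K(S)=n^{-s/2}\det(\zeta^{aj})_{a\in K,\,j\in S}$ for an $s$-subset $K$ of $\Z/n\Z$. By the Cauchy--Binet formula, the $\psi_K$ are orthonormal functions of $S$.

The partition $\kappa$ is an $n$-core, and the entries of $nv^{(n)}(\kappa)$ are the numbers $x_j$ minus their mean. Put $\widehat S(k)=\sum_{j\in S}\zeta^{jk}$. Since $x_{j+1}-x_j$ equals $n-s$ for $j\in S$ and $-s$ otherwise, \eqref{gks} and Parseval's identity give
\begin{equation}\label{four}
|\kappa|=\sum_{k=1}^{n-1}\frac{|\widehat S(k)|^2}{8\sin^2(\pi k/n)}-\frac{n^2-1}{24}.
\end{equation}
Both this expression and $|\psi_J(S)|^2$ are invariant under translation of $S$. So we may average over all $s$-subsets $S$, with weights $|\psi_J(S)|^2$.

The product $\widehat S(k)\psi_J(S)$ is the sum, over $a\in J$, of the normalized determinants in which the row $a$ is replaced by the row $a+k$. A term vanishes if $a+k\in J$. The others are distinct functions $\pm\psi_K$, and there are $\min(k,n-k,s,t)$ of them. Hence this number is the average of $|\widehat S(k)|^2$. Substituting it into \eqref{four} gives \eqref{lim}.
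\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{And} J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, Discrete Math. 248 (2002), 237--243.
\bibitem{AHJ} D. Armstrong, C.R.H. Hanusa and B.C. Jones, Results and conjectures on simultaneous core partitions, European J. Combin. 41 (2014), 205--220.
\bibitem{Ber} B.C. Berndt, G. Choi, Y.-S. Choi, H. Hahn, B.P. Yeap, A.J. Yee, H. Yesilyurt and J. Yi, Ramanujan's forty identities for the Rogers--Ramanujan functions, Mem. Amer. Math. Soc. 188 (2007), no. 880.
\bibitem{Bor} A. Borodin, Periodic Schur process and cylindric partitions, Duke Math. J. 140 (2007), 391--468.
\bibitem{CHW} W.Y.C. Chen, H.H.Y. Huang and L.X.W. Wang, Average size of a self-conjugate $(s,t)$-core partition, arXiv:1405.2175.
\bibitem{Fay} M. Fayers, Minimal partitions with a given $s$-core and $t$-core, arXiv:2011.08643.
\bibitem{FMS} B. Ford, H. Mai and L. Sze, Self-conjugate simultaneous $p$- and $q$-core partitions and blocks of $A_n$, J. Number Theory 129 (2009), 858--865.
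\bibitem{Fre} I.B. Frenkel, Representations of affine Lie algebras, Hecke modular forms and Korteweg--de Vries type equations, Lecture Notes in Math. 933, Springer, 1982, 71--110.
\bibitem{GKS} F. Garvan, D. Kim and D. Stanton, Cranks and $t$-cores, Invent. Math. 101 (1990), 1--17.
\bibitem{Ger1} T. Gerber, Triple crystal action in Fock spaces, Adv. Math. 329 (2018), 916--954.
\bibitem{Ger2} T. Gerber, Cylindric multipartitions and level-rank duality, arXiv:1809.09519.
\bibitem{GK} I.M. Gessel and C. Krattenthaler, Cylindric partitions, Trans. Amer. Math. Soc. 349 (1997), 429--479.
\bibitem{JMMO} M. Jimbo, K.C. Misra, T. Miwa and M. Okado, Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$, Comm. Math. Phys. 136 (1991), 543--566.
\bibitem{Joh} P. Johnson, Lattice points and simultaneous core partitions, arXiv:1502.07934.
\bibitem{KP} V.G. Kac and D.H. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, Adv. Math. 53 (1984), 125--264.
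\bibitem{vL} M.A.A. van Leeuwen, Double crystals of binary and integral matrices, Electron. J. Combin. 13 (2006), R86.
\bibitem{Ols} J.B. Olsson, A theorem on the cores of partitions, J. Combin. Theory Ser. A 116 (2009), 733--740.
\bibitem{TW} M. Thiel and N. Williams, Strange expectations and simultaneous cores, J. Algebraic Combin. 46 (2017), 219--261.
\bibitem{Tin} P. Tingley, Three combinatorial models for $\widehat{\mathfrak{sl}}_n$ crystals, with applications to cylindric plane partitions, Int. Math. Res. Not. (2008), rnm143.
\bibitem{Ugl} D. Uglov, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials, in: Physical Combinatorics (Kyoto, 1999), Birkh\"auser, 2000, 249--299.
\bibitem{Wan} V.Y. Wang, Simultaneous core partitions: parameterizations and sums, arXiv:1507.04290.
\end{thebibliography}

\end{document}
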